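# The memory–rate tradeoff of coded caching within a factor 8/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maddah-Ali and Niesen determined the optimal worst-case rate of coded caching within a factor 12. The best factor known since is 2.00884, due to Yu, Maddah-Ali and Avestimehr. We reduce it to 8/5 for all numbers of files and users and all cache sizes, allowing arbitrary coded placement and nonlinear codes. When there are at least as many files as users, the original Maddah-Ali–Niesen scheme attains this factor. The proof rests on a new lower bound.

## 1. Introduction

We use the model of [1]. A server holds $N$ independent uniform files $W_1,\dots,W_N$ of $F$ bits each. Each of $K$ users stores an arbitrary function $Z_k$ of the files, of size $MF$ bits. Given a demand $d\in[N]^K$, the server broadcasts a message $X_d$ of $RF$ bits. User $k$ must recover $W_{d_k}$ from $(Z_k,X_d)$, with error probability vanishing as $F\to\infty$. The infimum of the achievable rates $R$ is $R^\star$.

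Put $\mu=M/N$, $t=K\mu$ and $x_+=\max\{x,0\}$. The scheme of [1] achieves the rate $R_{\rm MN}$ that interpolates $(K-t)/(t+1)$ linearly between integer values of $t$:
$$R_{\rm MN}=\frac{2K-n+1}{n+1}-\frac{K(K+1)}{n(n+1)}\,\mu\qquad(n-1\le t\le n,\ n\in[K]).\tag{1}$$

### Previous results

Theorem 3 of [1] determines $R^\star$ within a factor 12. This factor was reduced to

- 4.7 by Wang, Lim and Gastpar [2];
- 4 by Ghasemi and Ramamoorthy [3];
- 2.315 by Wang, Saeedi Bidokhti and Wigger [4];
- 2.00884 by Yu, Maddah-Ali and Avestimehr [5], who also obtain 2 when $N\ge K(K+1)/2$.

To my knowledge, [5] is the best general result. It is still the one used in work of November 2026 [6].

### New results

Define
$$U=\begin{cases}R_{\rm MN},&K\le N,\\ \min\{R_{\rm MN},\ N/(M+1),\ N-M\},&K>N.\end{cases}$$

**Theorem 1.** For all $N$, $K$ and $0\le M\le N$,
$$\tfrac58\,U\le R^\star\le U.$$

For $N\ge K$, $U$ is exactly the rate $R_C$ of [1], so the constant 12 there becomes $8/5$. For $K>N$, the guarantee is for the best of three schemes, one of which uses coded placement.

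**Theorem 2.** If $M\to\infty$, $N/M\to\infty$ and $KM/N\to\infty$, then
$$\bigl(\tfrac23-o(1)\bigr)\frac NM\le R^\star\le\frac NM .$$

In this regime the lower bounds of [5] give only $(\frac12+o(1))N/M$. Both theorems rely on the following converse.

**Theorem 3.** Let $(M,R)$ be achievable, with $M>0$. Put
$$g=N-R,\qquad J=g/M,\qquad \rho=(2J-1)/3,$$
and suppose $J\ge2$. Let a real $\ell\ge0$ and an integer $\alpha\ge1$ satisfy
$$\alpha\bigl(K-s+\tfrac12\bigr)\ge N+\ell+1-s\quad\text{for all integers }1\le s\le J-1.\tag{2}$$
Then, with $a=\alpha-2$,
$$N^2+\ell^2R\ \ge\ 2\ell g\sqrt\rho+B,\tag{3}$$
where
$$B=\begin{cases}\rho\,(2g+\frac35M)+R,&\alpha=1,\\[2pt] \frac85g\rho-a\bigl[\frac13M(J^2+2)+\frac12(R+\frac a4)J\bigr],&\alpha\ge2.\end{cases}$$

### Idea of the proof

We reveal caches and requested files one at a time. After $s$ steps we track three quantities:

- the remaining rate $r_s$;
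- the remaining library entropy $e_s\approx N-sM$;
- twice the area, $y_s$, under the curve that records how this entropy falls as further files are revealed.

Convexity gives $r_{s-1}-r_s\ge e_s^2/y_s$. A sliding pattern of demands gives $y_{s-1}-y_s\ge e_s^2/r_s$, up to correction terms. The product $y_sr_s$ therefore drops by roughly $2e_s^2$ or more at each step. It starts at $N^2R$, which leads to $R\gtrsim 2N/(3M)$.

The sliding pattern is adapted from the proof of [5, Theorem 4]. What is new is its use at every level of conditioning, coupled with the convexity inequality. Section 3 makes this argument exact.

## 2. Achievability and known lower bounds

### 2.1 The upper bound

The rates $R_{\rm MN}$ and $N-M$ are achieved in [1]. To achieve $N/(M+1)$, we take the decentralized scheme of [7] and exchange the roles of caches and broadcasts. Such an exchange has been used in demand-private caching; see [8] and the references there.

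Assume $M>0$, and let $p=1/(M+1)$ and $\mathcal D=[N]^K$. Split each file $W_n$ into pieces $W_{n,\mathcal A}$, one for each $\mathcal A\subseteq\mathcal D$, of relative size $p^{|\mathcal A|}(1-p)^{|\mathcal D|-|\mathcal A|}$. Rounding is negligible as $F\to\infty$. Set
$$X_d=\bigl(W_{n,\mathcal A}:n\in[N],\ \mathcal A\ni d\bigr),\qquad Z_k=\Bigl(\bigoplus_{d'\in\mathcal B}W_{d'_k,\mathcal B\setminus\{d'\}}:\emptyset\ne\mathcal B\subseteq\mathcal D\Bigr).$$
The rate is $Np$, and the cache size is less than $(1-p)/p=M$. If $d\notin\mathcal A$, user $k$ obtains $W_{d_k,\mathcal A}$ from the sum indexed by $\mathcal A\cup\{d\}$, because all its other terms are in $X_d$. Hence $R^\star\le U$.

### 2.2 Two estimates

By (1), $R_{\rm MN}+1=(K+1)(2n-t)/(n(n+1))$. Since $t(2n-t)\le n^2$ and $n\le K$,
$$(R_{\rm MN}+1)\mu\le1.\tag{4}$$
For $n\ge4$ we have $(2n-t)(t+\frac{15}{16})\le(n+\frac{15}{32})^2<n(n+1)$. Thus
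$$(R_{\rm MN}+1)\bigl(t+\tfrac{15}{16}\bigr)<K+1\qquad\text{if }t>3.\tag{5}$$

### 2.3 Results quoted from [5]

**[5, Theorem 2].** Let $s\in[\min\{N,K\}]$ and $\xi\in[0,1]$. For some $i\in\{0,\dots,s-1\}$,
$$R^\star\ge s-1+\xi-\frac{s(s-1)+2\xi s-i(i+1)}{2(N-i)}\,M.$$

Write $A=s-1+\xi$. It follows that $R^\star\ge A-\sigma M$ whenever
$$s(s-1)+2\xi s+\max_{i\in\mathbb Z_{\ge0}}\bigl(2\sigma i-i(i+1)\bigr)\le2\sigma N.$$
Here $s(s-1)+2\xi s=A(A+1)+\xi(1-\xi)\le(A+\frac12)^2$, and the maximum is at most $(\sigma-\frac12)_+^2$. Therefore, for $0\le A\le\min\{N,K\}$,
$$(A+\tfrac12)^2+(\sigma-\tfrac12)_+^2\le2\sigma N\quad\Longrightarrow\quad R^\star\ge A-\sigma M.\tag{6}$$
The maximum is zero when $\sigma\le1$. Taking $A=1,\frac32,2$ gives
$$R^\star\ge1-\mu,\qquad R^\star\ge\tfrac32-2\mu\ \ (N,K\ge2),\qquad R^\star\ge2-3\mu\ \ (N\ge3,\ K\ge2).\tag{7}$$

**[5, Theorem 4, first case].** Let $n$ be an integer with $\max\{1,K-N+1\}\le n\le K-1$. Put $h=\lfloor(N-1)/(K-n)\rfloor$ and $\beta=N-h(K-n)$. If $\beta+h(K-2n-1)/2\le0$, then for every $M$ the rate $R^\star$ is at least the right side of (1).

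We apply this with $(K,n)=(3,2),(5,3),(7,4)$. Since $R^\star$ is nondecreasing in $K$,
$$\begin{aligned}R^\star&\ge\tfrac53-2\mu&&(K\ge3,\ N\ge2),\\ R^\star&\ge2-\tfrac52\mu&&(K\ge5,\ N\ge3,\ N\ne4),\\ R^\star&\ge\tfrac{11}5-\tfrac{14}5\mu&&(K\ge7,\ N=4).\end{aligned}\tag{8}$$

## 3. Proof of Theorem 3

### 3.1 Setup

Take a sequence of codes achieving $(M,R)$. Divide all joint entropies of the variables $W_n,Z_k,X_d$ by $F$ and pass to a convergent subsequence. Average the limit over all permutations of users and files, with demands permuted accordingly, as in [9].

The resulting set function $H$ is symmetric and satisfies the Shannon inequalities. Write $W=W_{[N]}$. By the definition of a code and Fano's inequality,
$$H(W_{\mathcal A})=|\mathcal A|,\qquad H(Z_k)\le M,\qquad H(X_d)\le R,$$
$$H(Z_k,X_d\mid W)=0,\qquad H(W_{d_k}\mid Z_k,X_d)=0.$$

For $0\le s\le\min\{N,K\}$ and integers $0\le u\le N$, let
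$$f_s(u)=H(W\mid Z_{[s]},W_{[u]}).$$
Extend $f_s$ by linear interpolation, and by zero for $u\ge N$. The decrements
$$f_s(u)-f_s(u+1)=H(W_{u+1}\mid Z_{[s]},W_{[u]})$$
lie in $[0,1]$. They are nonincreasing in $u$, by symmetry and submodularity. So $f_s$ is convex and nonincreasing.

Define
$$c_s=f_s(s-1)-f_s(s),\qquad r_s=R-\sum_{i=1}^sc_i,\qquad y_s=2\int_s^\infty f_s(u)\,du,$$
$$g_s=N-R-sM,\qquad e_s=g_s+r_s.$$
In particular $r_0=R$, $e_0=N$ and $y_0=N^2$. We record three facts.

First, $H(Z_s)\le M$ gives $f_{s-1}(s-1)\le f_s(s)+M+c_s$. Since $e_{s-1}=e_s+M+c_s$, induction gives
$$0\le f_{s-1}(s-1)-e_{s-1}\le f_s(s)-e_s.\tag{9}$$

Second, if users $k_1,\dots,k_s$ request files $1,\dots,s$ in the demand $d$, then
$$0\le H(X_d\mid Z_{k_1},\dots,Z_{k_s},W_{[s]})\le r_s.\tag{10}$$
This is the usual successive-decoding argument [4, 5]. It follows by iterating
$$\begin{aligned}H(X_d\mid Z_{k_1},\dots,Z_{k_{i-1}},W_{[i-1]})&\ge H(X_d\mid Z_{k_1},\dots,Z_{k_i},W_{[i-1]})\\&=c_i+H(X_d\mid Z_{k_1},\dots,Z_{k_i},W_{[i]}).\end{aligned}$$

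Third, convexity and (9) give $f_s(s+u)\ge e_s-c_su$ for $u\ge0$. Integrating over $[0,\kappa]$ yields
$$y_s\ge2\kappa e_s-\kappa^2c_s\qquad(\kappa\ge0).\tag{11}$$

### 3.2 Sliding demands

**Lemma 4.** Let $1\le s<N$, $\alpha\ge1$ and $n\ge0$ be integers, and let $m=\lceil(N-s)/\alpha\rceil$. If $m+n\le K-s+1$, then
$$\sum_{i=0}^{m-1}f_{s-1}(s+i\alpha)\ \ge\ \sum_{i=0}^{m-1}f_s(s+i\alpha)+\sum_{j=1}^n(e_s-j\alpha r_s).$$

*Proof.* Split the files $W_{s+1},\dots,W_N$ into consecutive blocks $V_1,\dots,V_m$ of size $\alpha$; the last block may be shorter. Choose $m+n$ users outside $[s-1]$. Label them $\delta=1-m,\dots,n$, and call their caches $Z^\delta$.

We define $n$ rounds, each consisting of $\alpha$ demands. In round $j$:

- each of the original users $i\in[s-1]$ always requests file $i$;
- if $1\le j-\delta\le m$, the user labelled $\delta$ requests every file of $V_{j-\delta}$ at least once;
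- otherwise the user labelled $\delta$ always requests file $s$.

Any other users make arbitrary requests. Let $Y_j$ be the $\alpha$ broadcasts of round $j$, and let $C=(Z_{[s-1]},W_{[s]})$.

For $0\le j\le n$ put
$$w(j,i)=H(V_i\mid C,Y_{[j]},V_{[i-1]}).$$
Set $w(j,i)=w(0,i)$ for $j<0$ and $w(j,i)=0$ for $j>n$. Then $w(j,i)$ is nonincreasing in $j\in\mathbb Z$.

Write $\delta_-=(-\delta)_+$. We claim that
$$\Gamma_\delta:=H(W\mid C,Z^\delta,Y_{[\delta_+]},V_{[\delta_-]})\le\sum_{i=1}^m\bigl(w(\delta,i)-w(\delta+i,i)\bigr).\tag{12}$$
Let $G(j,i)=H(Z^\delta\mid C,Y_{[j]},V_{[i]})$. If $1\le\delta+i\le n$, then $Z^\delta$ and $Y_{\delta+i}$ determine $V_i$. Hence
$$G(\delta+i-1,i-1)\ge G(\delta+i,i-1)=w(\delta+i,i)+G(\delta+i,i).$$
Iterating from $i=\delta_-+1$ gives $G(\delta_+,\delta_-)\ge\sum_{i>\delta_-}w(\delta+i,i)$. Since $W$ determines $Z^\delta$,
$$\Gamma_\delta=\sum_{i>\delta_-}w(\delta,i)-G(\delta_+,\delta_-).$$
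The terms of (12) with $i\le\delta_-$ vanish, so (12) follows.

For fixed $i$, the differences $w(\delta,i)-w(\delta+i,i)$ are nonnegative, and their sum over all $\delta\in\mathbb Z$ is $i\,w(0,i)$. Therefore
$$\sum_{\delta=1-m}^n\Gamma_\delta\le\sum_{i=1}^mi\,w(0,i)=\sum_{i=0}^{m-1}f_{s-1}(s+i\alpha).$$

It remains to bound the left side from below. For $0\le i<m$, symmetry gives $\Gamma_{-i}=f_s(s+i\alpha)$. For $\delta\ge1$, the user labelled $\delta$ requests file $s$ throughout rounds $1,\dots,\delta$. By (10), each of those $\delta\alpha$ broadcasts has entropy at most $r_s$ given $(C,Z^\delta)$. So
$$\Gamma_\delta\ge f_s(s)-\delta\alpha r_s\ge e_s-\delta\alpha r_s.\qquad\blacksquare$$

**Lemma 5.** Let $1\le s<N$, $s\le K$ and $e_s\ge0$. Suppose a real $\lambda\ge0$ and an integer $\alpha\ge1$ satisfy $\alpha(K-s+\frac12)\ge N+\lambda-s-1$. Then, with $a=\alpha-2$,
$$y_{s-1}+ae_{s-1}+\tfrac14a_+^2\ \ge\ y_s+2\lambda e_s-\lambda^2r_s.$$

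*Proof.* Let $m=\lceil(N-s)/\alpha\rceil$ and $n^*=K-s+1-m$. Since $m\le1+(N-s-1)/\alpha$, the hypothesis gives $n^*\ge\lambda/\alpha-\frac12$. In particular, the integer $n^*$ is nonnegative.

For $f\in\{f_{s-1},f_s\}$, let
$$\mathcal T(f)=2\alpha\sum_{i=0}^{m-1}f(s+i\alpha)-\alpha f(s).$$
This is twice the trapezoidal approximation to $\int_s^\infty f$ with step $\alpha$. Put $\lambda_n=\alpha(n+\frac12)$. For $0\le n\le n^*$, Lemma 4 multiplied by $2\alpha$ reads
$$\mathcal T(f_{s-1})+\alpha f_{s-1}(s)\ge\mathcal T(f_s)+\alpha\bigl(f_s(s)-e_s\bigr)+2\lambda_ne_s-\bigl(\lambda_n^2-\tfrac{\alpha^2}4\bigr)r_s.\tag{13}$$

For a convex function on an interval of length $\alpha$, the trapezoid exceeds the integral by an amount between zero and $\alpha^2/8$ times the increase in slope. Put $\gamma=f_{s-1}(s-1)-f_{s-1}(s)\in[0,1]$. The slope of $f_{s-1}$ increases by at most $\gamma$ on $[s,\infty)$. Thus $\mathcal T(f_s)\ge y_s$, and
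$$\mathcal T(f_{s-1})\le y_{s-1}-2f_{s-1}(s-1)+\gamma+\tfrac14\alpha^2\gamma.$$
The left side of (13) is therefore at most $y_{s-1}+af_{s-1}(s-1)+\frac14a^2\gamma$. When $\alpha=1$ the trapezoidal rule is exact, and that side equals $y_{s-1}-f_{s-1}(s-1)$. Using (9) and $a\le\alpha$, we get in all cases
$$y_{s-1}+ae_{s-1}+\tfrac14a_+^2\ge y_s+2\lambda_ne_s-\bigl(\lambda_n^2-\tfrac{\alpha^2}4\bigr)r_s.$$

If $\lambda\le\alpha/2$, take $n=0$ and use $e_s,r_s\ge0$. Otherwise $\lambda_0<\lambda\le\lambda_{n^*}$. Average the inequalities for two consecutive values of $n$ so that $\lambda_n$ has mean $\lambda$. Its variance is at most $\alpha^2/4$, and $r_s\ge0$, so the lemma follows. ∎

### 3.3 The recursion

Assume the hypotheses of Theorem 3, and let $S=\lfloor J\rfloor-1$. By (2), every $s\le\min\{S,N\}$ satisfies $s\le K$. If $S\ge N$, then $0=f_N(N)\ge e_N\ge g_N\ge M$, which is impossible. So $S<N$ and $S\le K$. Also $e_s\ge g_s>0$ for $s\le S$.

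Put $Q_s=y_s+\ell^2r_s$. Fix $1\le s\le S$ and $0<x\le1$. By (2), Lemma 5 applies with $\lambda=\ell x+2$. Inequality (11) with $\kappa=\ell/x$ gives
$$y_s\ge(1-x^2)y_s+2\ell xe_s-\ell^2c_s.$$
Combine these two inequalities and substitute $e_s=g_s+r_s$ and $r_{s-1}=r_s+c_s$. The result is
$$Q_{s-1}\ge(1-x^2)Q_s+4(\ell x+1)g_s-ae_{s-1}-\tfrac14a_+^2.\tag{14}$$

Write $j=J-s\ge1$. Then $g_s=jM$ and $e_{s-1}=(j+1)M+r_{s-1}$, with $0\le r_{s-1}\le R$. Choose
$$\rho_j=\frac{2j-1}3,\qquad x=\min\{1,\rho_j^{-1/2}\},\qquad\theta=1-x^2.$$
Thus $\theta=0$ for $1\le j\le2$, and $\theta=1-1/\rho_j$ for $j\ge2$.

The following five inequalities hold for all $j\ge1$. The last two columns show what each reduces to after simplification.

| Function | Inequality | For $1\le j\le2$ | For $j\ge2$ |
|---|---|---|---|
| $\phi_1(j)=j\sqrt{\rho_j}$ | $\phi_1(j+1)\le\theta\phi_1(j)+2xj$ | $(j-1)(2j^2-5j-1)\le0$ | $4j^2-1\le4j^2$ |
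| $\phi_2(j)=\frac85j\rho_j$ | $\phi_2(j+1)\le\theta\phi_2(j)+4j$ | $(4j-1)(j-2)\le0$ | $j\ge2$ |
| $\phi_3(j)=(2j+\frac35)\rho_j$ | $\phi_3(j+1)\le\theta\phi_3(j)+5j+1$ | $(20j+1)(j-2)\le0$ | $j\ge2$ |
| $\phi_4(j)=\frac13(j^2+2)$ | $\phi_4(j+1)\ge\theta\phi_4(j)+j+1$ | $j(j-1)\ge0$ | $j^2-3j+8\ge0$ |
| $\phi_5(j)=j/2$ | $\phi_5(j+1)\ge\theta\phi_5(j)+1$ | $j\ge1$ | $3j\ge2j-1$ |

Apply (14) for $s=S,S-1,\dots,1$. The first step has $\theta=0$, so it needs no bound on $Q_S$. By induction, for $0\le s<S$ and with each $\phi_i$ evaluated at $J-s$,
$$Q_s\ge2\ell M\phi_1+\begin{cases}M\phi_3+r_s,&\alpha=1,\\ M\phi_2-aM\phi_4-a(R+\frac a4)\phi_5,&\alpha\ge2.\end{cases}$$
At $s=0$ this is (3). ∎

We shall always take $\ell=g/\sqrt R$. Since $2v+v^{-2}\ge3$ for $v=\sqrt{\rho/R}$, inequality (3) then implies
$$N^2\ge g^2(2-R/\rho)+B.\tag{15}$$

## 4. Proof of Theorem 2

Let $R=R^\star+1$. This rate is achievable, and (4) gives $1\le R\le N/M$, which proves the upper bound. It also gives $g\sim N$, $J\sim N/M$ and $\ell\le N$.

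Once $t\ge3$, condition (2) holds with $\alpha=2+\lceil3N/K\rceil$, because $s\le N/M=K/t$. Then $a\le3M/t+1=o(M)$, so $B\ge-o(N^2)$. By (15),
$$R\ge(1-o(1))\rho=\bigl(\tfrac23-o(1)\bigr)N/M.$$
Since $N/M\to\infty$, the same bound holds for $R^\star$. ∎

## 5. Proof of Theorem 1

It remains to prove $R^\star\ge\frac58U$. If $\min\{N,K\}=1$, then $U\le1-\mu\le R^\star$. So assume $N,K\ge2$. Cases 1–3 use the known bounds of Section 2.3, and Case 4 uses Theorem 3.

### Case 1: $t\le1$

Let $L=\min\{N,K\}$. Then $U\le L(1-L\mu/2)$. For $K\le N$ this follows from (1). For $K>N$ we have $M\le1$, so $N/(M+1)\le N(1-M/2)$.

If $L\ge4$, apply (6) with $A=5L/8$ and $\sigma=5L^2/(16N)\le5L/16$. Its hypothesis follows from $35L^2\ge80L+128$.

The smaller values of $L$ follow from (7):

- If $L=3$, then $\frac58U\le\frac{15}{16}(2-3\mu)\le R^\star$.
- If $L=2$ and $K\ge3$, then $\mu\le\frac13$, so $\frac58U\le\frac54(1-\mu)\le\frac32-2\mu$.
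- If $K=2$, then $\frac58U=\frac58(2-3\mu)\le\frac32-2\mu$.

### Case 2: $1<t\le3$ and $2K\le3N+3$

Let $n=\lceil t\rceil\in\{2,3\}$. If $n=K$, then $R_{\rm MN}=1-\mu\le R^\star$. So assume $K>n$.

Apply (6) to $\frac58$ times the line (1). Its intercept is at most $5(2K-1)/24\le\min\{N,K\}$. With $z=K(K+1)/N$, the hypothesis of (6) becomes
$$(5z-24)_+^2\le80K^2-80K-196\qquad(n=2),$$
$$(5z-48)_+^2\le60K^2-120K-324\qquad(n=3).$$

For $K=3,4,5$ we have $z\le6,10,10$ respectively, and the required inequalities hold by substitution. For $K\ge6$ we have $z\le3K(K+1)/(2K-3)\le\frac32K+5$. The two inequalities then follow from
$$95K^2-380K-788\ge0\qquad\text{and}\qquad15K^2+900K-3412\ge0,$$
both true for $K\ge6$.

From now on, one of the following holds:
$$\text{(I)}\ \ t>3,\qquad\qquad\text{(II)}\ \ 1<t\le3\ \text{ and }\ K\ge\tfrac32N+2.$$
In particular $K\ge4$.

### Case 3: (I) or (II), and $U\le1.7$

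By (4), $\mu\le1/(U+1)$. A bound $R^\star\ge A-b\mu$ with $b>0$ therefore suffices if
$$A-\frac b{U+1}-\frac58U\ge0.$$
The left side is concave in $U$, so it is enough to check the endpoints of an interval. The bound $1-\mu$ covers $0\le U\le0.6$. The bound $\frac53-2\mu$ covers $0.6\le U\le1.2$.

Suppose $1.2<U\le1.7$. If $N=2$, then $U\le2-M$, so
$$R^\star\ge\tfrac53-M\ge U-\tfrac13\ge\tfrac58U.$$
If $N\ge3$, then $K\ge7$, by (5) in (I) and directly in (II). Since $\mu<\frac23$, (8) gives $R^\star\ge2-\frac52\mu$, including when $N=4$. This bound covers $1.2\le U\le1.7$.

### Case 4: (I) or (II), and $U>1.7$

Put $R=\frac58U$ and $q=\sqrt R>1$. Suppose, for a contradiction, that $(M,R)$ is achievable. We use the notation of Theorem 3, with $\ell=g/q$.

We first check that $J\ge2$. By (4), $J\ge U+1-R/M$. If $K\le N$, then (I) holds and $M>3$, so $J>2$. If $K>N$, then $N\ge U(M+1)$ also gives $J\ge U+3R/(5M)$. Averaging the two bounds with weights $\frac38$ and $\frac58$ gives $J\ge U+\frac38>2$.

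Let $\alpha$ be the least positive integer satisfying (2). It exists because $J<K/t<K$. Put
$$P=N+\ell+\tfrac12,\qquad\Delta=N-R-\tfrac12M-\tfrac32MR=\tfrac32M(\rho-R).$$
Then $\alpha=1$ exactly when $K\ge P$, and $J=\frac32R+\frac12+\Delta/M$. Inequality (15) becomes
$$\frac{g^2}{g-M/2}\,\Delta+B\le2gR+R^2.\tag{16}$$

**In (II), $\alpha=1$.** We have $U\ge N/3$. For $N\le5$ this follows from $U>1.7$. For $N\ge6$ it follows from $M<2$ and $R_{\rm MN}\ge(K-3)/4\ge N/3$. Hence $N\le4.8q^2$, and
$$\ell-\tfrac N2=N\bigl(\tfrac1q-\tfrac12\bigr)-q\le\max\{0,\ 3.8q-2.4q^2\}\le1.4.$$
So $P\le\frac32N+1.9<K$.

#### Case 4a: $\alpha=1$

Here $K>N$, so (4) and the definition of $U$ give $N\ge UM+\max\{U,M\}$. Equivalently,
$$\Delta\ge\tfrac1{10}MR+\max\bigl\{\tfrac35R-\tfrac12M,\ \tfrac12M-R\bigr\}.\tag{17}$$
Substituting $\rho=R+2\Delta/(3M)$ in (16) gives
$$\Lambda\Delta\le R\bigl(R-1-\tfrac35M\bigr),\qquad\text{where }\ \Lambda=\frac{gJ}{J-1/2}+\frac43J+\frac25.\tag{18}$$

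*Suppose $\Delta\ge0$.* Then $J\ge\frac32R$, so $\Lambda\ge2R$. To contradict (18), it suffices to show $2\Delta>R-1-\frac35M$. This is clear if $M>\frac53(R-1)$. Otherwise, (17) gives
$$2\Delta-\bigl(R-1-\tfrac35M\bigr)\ge\tfrac15MR+\tfrac15R-\tfrac25M+1.$$
The right side is affine in $M$. It is positive at $M=0$, and at $M=\frac53(R-1)$ it equals $(R^2-2.4R+5)/3>0$. So it is positive throughout.

*Suppose $\Delta<0$.* Then (17) gives $M(5-R)>6R$ and $M(5+R)<10R$. Since $R>1$, these force
$$R<\tfrac54,\qquad\tfrac32<M<2.$$
Averaging the two bounds in (17) gives $\Delta\ge R(M-2)/10>-\frac1{16}$. Also $2\le J<\frac{19}8$ and $g<\frac{19}4$, so $\Lambda<10$. The left side of (18) therefore exceeds $-0.625$, while its right side is less than $-0.65$. This is a contradiction.

#### Case 4b: $\alpha\ge2$

Now (I) holds, so $t>3$. Put
$$J_0=\frac NM=\frac Kt,\qquad\omega=\frac PK,\qquad D=K-\bigl(\tfrac32R+\tfrac12\bigr)t,\qquad E=\frac{ND}P.$$
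Then $\Delta+R=\omega E$. Also
$$P=N(1+1/q)-\bigl(q-\tfrac12\bigr)\le2N,$$
and (5) gives
$$D>\bigl(\tfrac1{10}R+\tfrac12\bigr)t+\tfrac32R-\tfrac1{16}\ge\tfrac95R+\tfrac{23}{16}.\tag{19}$$
Finally, put
$$\eta=\frac{0.4g+R}{g+1.6R}=0.4+\frac{0.36R}{N+0.6R}.$$
We prove three estimates.

**(i) $E>(1+\eta)R$.** Let $v=R/N$. Since $U\le N$, we have $0\le v\le\frac58$. Then
$$\begin{aligned}(1+\eta)\frac{RP}N&\le(1.4+0.36v)\bigl(q^2+q-(q-\tfrac12)v\bigr)\\&\le1.4(q^2+q)+v\,(0.36q^2-1.04q+0.7).\end{aligned}$$
Subtract the last expression from $\frac95q^2+\frac{23}{16}$. The difference is affine in $v$. At $v=0$ and $v=\frac58$ it equals, respectively,
$$0.4q^2-1.4q+1.4375\qquad\text{and}\qquad0.175q^2-0.75q+1.$$
Both quadratics have negative discriminant, so the difference is positive. With (19), this proves (i).

**(ii) $E\ge J_0/2$.** We have $J_0\le\frac13D+\frac32R+\frac12$. Using $1/q\le1$, $q\le(R+1)/2$ and (19),
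$$\Bigl(1+\frac1q\Bigr)\frac{J_0}2\le\frac D3+\frac98R+\frac78\le D.$$
Since $E\ge D/(1+1/q)$, (ii) follows.

**(iii) $\omega>1$, $\ \frac a3(J+2/J)\le(\omega-1)J_0/2$, and $a\le M$.** By minimality, $\alpha-1$ violates (2) for some $s\le J-1\le J_0-1$. Rearranging that violation gives
$$a\bigl(K-J_0+\tfrac32\bigr)<P-K=(\omega-1)K.\tag{20}$$
In particular $\omega>1$.

By (4), $J_0\ge U+1>\frac83$. Since $2\le J\le J_0$, we get $J+2/J\le J_0+2/J_0\le J_0+\frac34$. Moreover,
$$K-J_0+\tfrac32-\tfrac{2t}3\bigl(J_0+\tfrac34\bigr)=(t-3)\bigl(\tfrac13J_0-\tfrac12\bigr)\ge0.$$
With (20), this proves the second assertion. Since $K-J_0\ge\frac23K$, (20) also gives $a\le\frac32\omega\le3N/K\le M$.

**The contradiction.** Combining (i)–(iii),
$$\Delta=(E-R)+(\omega-1)E>\eta R+\tfrac a3(J+2/J).\tag{21}$$
In particular $\Delta>0$, so $J\ge\frac32R$ and $g\rho=gR+\frac23J\Delta\ge R(g+\Delta)$. We also have
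$$\frac{g^2}{g-M/2}\ge g+\frac M2,\qquad\frac13M(J^2+2)+\frac12RJ\le\frac13(g+1.6R)\Bigl(J+\frac2J\Bigr).$$
Inserting these bounds into (16) gives
$$(g+1.6R)\Bigl[\Delta-\eta R-\tfrac a3(J+2/J)\Bigr]+\Bigl[\tfrac12M\Delta-\tfrac18a^2J\Bigr]\le0.$$
The first bracket is positive by (21). The second is nonnegative because $M\ge a$ and $\Delta\ge aJ/3$. This is a contradiction.

So $(M,\frac58U)$ is not achievable in Case 4, and $R^\star\ge\frac58U$ in every case. ∎
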